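\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{From bistability to stacked isolas in the Swift--Hohenberg equation:\\ a global forcing theorem for multi-pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical continuation suggests that in the Swift--Hohenberg equation only single pulses snake, while all multi-pulses lie on isolas. Existing proofs treat particular families near a loop of fronts, and the loop has to be assumed or validated by computer. We prove a global forcing theorem: if there is at most one stable roll of zero energy, then every branch of multi-pulses is compact. We verify this hypothesis by hand for all quadratic coefficients $\sqrt{27/38}<\nu\le4/3$. Outside a discrete subset of this interval we obtain infinitely many nested stacks of isolas. For $\nu=2$ we show that each isola found by van den Berg, Duchesne and Lessard encloses an infinite stack of isolas, each of which does so again.
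\end{abstract}

\begin{center}
{\bf\small Keywords}\\
{\small Homoclinic snaking $\cdot$ Isolas $\cdot$ Multi-pulses $\cdot$ Twist systems $\cdot$ Swift--Hohenberg equation}\\[.2cm]
{\bf\small Mathematics Subject Classification (2020)}\\
{\small 34C37 $\cdot$ 34C23 $\cdot$ 35B36 $\cdot$ 37E40 $\cdot$ 37J46}
\end{center}

\section{Introduction}

Branches of localized patterns come in two shapes. Some \emph{snake}, oscillating in the parameter while the pattern widens without bound, and others close up into \emph{isolas} \cite{BK,WC}. The standard example is the stationary Swift--Hohenberg equation
\begin{equation}\label{SH}
u''''+2u''+F'(u)=0,\qquad F(u)=\tfrac{1+\alpha}{2}u^2-\tfrac{\nu}{3}u^3+\tfrac14u^4 ,
\end{equation}
where $\nu$ is fixed and $\alpha$ is the bifurcation parameter. The forcing theory of \cite{Beck,Aougab,Sandstede} derives either shape from a loop of regular fronts between $0$ and a periodic orbit. Van den Berg, Duchesne and Lessard \cite{BDL} validated two such loops by computer for $\nu=2$. They obtained two snaking curves and one infinite stack of isolas, all consisting of symmetric states with a sufficiently long plateau.

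These results leave open what happens to the infinitely many other localized states. Computations indicate that all multi-pulses lie on isolas; see the survey \cite{BHL}. The closest rigorous results are those of Knobloch, Lloyd, Sandstede and Wagenknecht \cite{KLSW} on two-pulses, and of Bramburger \cite{Bram} on lattices. Both work near a heteroclinic cycle whose existence and nondegeneracy are assumed. In this paper we treat all localized states of \eqref{SH} at once, with no assumption on fronts, transversality, symmetry or width. Throughout,
\[
\nu_0:=\sqrt{27/38}<\nu<3/\sqrt2 .
\]
The first inequality makes the Turing bifurcation subcritical. The second gives $F(u)>0$ for $u\ne0$ and $\alpha\ge0$.

We only consider nonzero solutions on the energy level of the origin,
\begin{equation}\label{energy}
u'u'''-\tfrac12u''^2+u'^2+F(u)=0 .
\end{equation}
A \emph{localized state} is such a solution with $\alpha>0$ and $u(\pm\infty)=0$. Let $\cH$ be the set of these pairs $(\alpha,u)$ modulo translations, with the topology of $\R\times H^4(\R)$. A \emph{branch} is a connected component of $\cH$. A state is \emph{symmetric} if it is even about some point. An \emph{isola} is a compact component of the set of symmetric states that is not a single point. We will see that it is a finite union of closed curves.

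Number the critical points $x_j$ of a solution with multiplicity, with even indices at the maxima, and put
\[
y_j=(-1)^ju(x_j),\qquad d_j=y_{j-1}-y_{j+1}.
\]
For a localized state, $d_j<0$ far to the left and $d_j>0$ far to the right.

\begin{dfn}
Let $N_-=\min\{j:d_j\ge0\}$ and $N_+=\max\{j:d_j\le0\}$. The \emph{core length} of the state is $N=N_+-N_-$, and $\cH_N$ is the set of states of core length $N$. A state is a \emph{single pulse} if $N\le0$, so that its extrema first grow and then decay. Otherwise it is a \emph{multi-pulse}.
\end{dfn}

\begin{dfn}
A \emph{roll} is an even periodic solution of \eqref{SH}--\eqref{energy} with two critical points per period, a positive maximum at $0$ and a negative minimum. It is \emph{stable} if the action $\int(\frac12u''^2-u'^2+F(u))\,dx$ over one period has nonnegative second variation among even periodic functions of variable period.
\end{dfn}

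\begin{hyp}\label{hyp}
For each $\alpha>0$ there is at most one stable roll.
\end{hyp}

\begin{thm}[\bf Forcing Theorem]\label{forcing}
Let $\nu_0<\nu<3/\sqrt2$ and $N\ge1$.
\begin{enumerate}
\item[(a)] The set $\cH_N$ is open and closed in $\cH$, and on it $\alpha$ stays in a compact subset of $(0,\infty)$. In particular, no branch of multi-pulses reaches the Turing point.
\item[(b)] If Hypothesis~\ref{hyp} holds, then $\cH_N$ is compact.
\end{enumerate}
\end{thm}

Our applications are the following two theorems.

\begin{thm}\label{main}
Let $\nu_0<\nu\le4/3$. Then every branch that contains a multi-pulse is compact, so that only single pulses can snake. Moreover, except for a set of values of $\nu$ with no accumulation point in $(\nu_0,\infty)$, there is an infinite stack of isolas whose core lengths tend to infinity, and every isola encloses such a stack.
\end{thm}

\begin{thm}\label{nested}
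Let $\nu_0<\nu<3/\sqrt2$. Every simple closed curve of symmetric states encloses infinitely many isolas, with unbounded core lengths. In particular, for $\nu=2$ each isola of \cite[Theorem 4.3]{BDL} encloses an infinite stack of isolas, each of which encloses another infinite stack, and so on.
\end{thm}

Here ``encloses'' refers to the plane of unstable orbits defined in Section~\ref{sec:plane}. Only the last sentence of Theorem~\ref{nested} depends on a computer-assisted result. We expect Theorem~\ref{main} to hold for all $\nu_0<\nu<3/\sqrt2$, without exceptional values, but we have not proved this. For $\nu>4/3$, and thus for $\nu=2$, the compactness of \emph{all} multi-pulse branches remains conditional on Hypothesis~\ref{hyp}.

Several of our tools are known. The reduction to a monotone recurrence is the twist property of van den Berg and Vandervorst \cite{BV}, based on a substitution from \cite{PT}. Labelling homoclinic branches by their critical points goes back to Buffoni, Champneys and Toland \cite{BCT}. The creation of multi-pulses near a saddle-focus is due to Devaney \cite{Dev} and H\"arterich \cite{Har}, and Buffoni and S\'er\'e \cite{BS} weakened its transversality assumption.

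The paper is organized as follows. In Section~\ref{sec:rec} we set up the recurrence and prove Theorem~\ref{forcing}. In Section~\ref{sec:rolls} we verify Hypothesis~\ref{hyp} by explicit bounds. Section~\ref{sec:app} contains the applications, and Appendix~\ref{appA} excludes a degenerate case.

\section{A recurrence for the extrema}\label{sec:rec}

Let $\alpha\ge0$ and $\epsilon=1+\alpha-\frac29\nu^2>0$. Then $2F=\sigma^2$ with $\sigma(u)=u\,(\epsilon+\frac12(u-\frac23\nu)^2)^{1/2}$. We write
\[
P_j=(-1)^ju'''(x_j).
\]
If $P_j=0$, then $u$ is even about $x_j$. Hence a nonperiodic solution has at most one vanishing $P_j$.

\subsection{Laps}

A \emph{lap} is the part of a solution between consecutive critical points. The next lemma is essentially contained in \cite{BV}. It also applies to the potentials $F_t(u)=t^{-2}F(tu)$, including the quadratic limit $t=0$.

\begin{lem}\label{laps}
\begin{enumerate}
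\item[(a)] Every solution has critical points $x_j$, $j\in\Z$, with $0\le x_{j+1}-x_j\le\sqrt2\pi$. They depend continuously on the initial data and parameters. A critical point is degenerate exactly when $y_j=0$, and then it is double and $P_j\ne0$.
\item[(b)] $P_j$ and $d_j$ have the same sign.
\item[(c)] For $m<0<M$ there is a unique increasing lap from $m$ to $M$. It minimizes the action among increasing functions with nondegenerate extrema $m$ and $M$. Its action $S(M,-m)$ is analytic, and $\partial_1\partial_2S<0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) On a lap, \eqref{energy} shows that $\psi=|u'|^{1/2}$ satisfies $\psi''+\frac12\psi=-F/(2\psi^3)\le0$. So $\psi$ is concave, the solution cannot blow up within a lap, and Sturm comparison bounds the length. At a critical point $u''=\pm\sigma(u)$. If it is degenerate, then $u=u'=u''=0$, and we may assume $u'''>0$. For nearby solutions $u'$ is strictly convex there, and at its minimum $u'(u'''+u')=-F\le0$. Hence $u'$ has exactly two zeros counted with multiplicity.

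(b) On an increasing lap regard $\rho=(u')^{3/2}$ as a function of $u$. Then \eqref{energy} becomes
\begin{equation}\label{rho}
\rho_{uu}=-\tfrac32\big(\rho^{-1/3}+F(u)\rho^{-5/3}\big),
\end{equation}
and the right side is increasing in $\rho$. Take two laps from the same nondegenerate minimum $m$, with initial values $\eta_1<\eta_2$ of $u'''$. The difference $\rho_2-\rho_1$ vanishes at $m$, is positive nearby, and is convex while positive. It is therefore increasing, so the end value $M(\eta)$ is strictly increasing. Apply this to the outgoing lap at $x_j$ and the reflected incoming lap. Maxima are treated in the same way, and at a double point the claim is immediate.

(c) Taylor expansion at $m$ shows that $M(\eta)\to m$ as $\eta\to-\infty$ and $M(\eta)\to\infty$ as $\eta\to\infty$. The derivative $\partial_\eta\rho$ is also positive, convex and increasing. If $M'(\eta)$ were zero, $\partial_\eta\rho$ would tend to $0$ at $M$. So $M'(\eta)>0$. The action equals $\int_m^M(\frac29\rho_u^2-\rho^{2/3}+F\rho^{-2/3})\,du$, which is convex in $\rho$ and has \eqref{rho} as its Euler--Lagrange equation. This gives minimality. The first variation gives $\partial_2S=-\eta$, so $\partial_1\partial_2S=-1/M'(\eta)$.
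\end{proof}

If $y_j,y_{j+1}>0$, let $S_j$ be the action of the lap between $x_j$ and $x_{j+1}$. The first variation gives
\begin{equation}\label{grad}
\partial_{y_j}S_j=P_j,\qquad \partial_{y_{j+1}}S_j=-P_{j+1}.
\end{equation}
So positive extrema satisfy the recurrence $\partial_{y_j}(S_{j-1}+S_j)=0$, and rolls are the critical points of $S$. By minimality of laps, a roll with $D^2S\ge0$ is stable.

We also use a third-order form of \eqref{energy}. Wherever $u'\ne0$, the function $\zeta=(u''+\sigma(u))/u'$ satisfies
\begin{equation}\label{ric}
u''=\zeta u'-\sigma(u),\qquad \zeta'=\sigma'(u)-1-\tfrac12\zeta^2 .
\end{equation}
Conversely, solutions of \eqref{ric} satisfy \eqref{energy}, and $u'''=\zeta u''$ at their critical points.

\begin{lem}\label{rolls}
\begin{enumerate}
\item[(a)] Rolls exist only for $\alpha\le\nu^2/4$, and they are uniformly bounded. If a roll has period $2\pi/\sqrt q$, then $q\ge\frac12(1+\sqrt\epsilon)$.
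\item[(b)] If $y\in(0,\infty)^2$ and $\nabla S(y)\le0$ componentwise, then there is a stable roll $\bar y\ge y$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A roll satisfies $\int\big((u''+u)^2+\alpha u^2-\nu u^3+u^4\big)=0$ over a lap. With Lemma~\ref{laps}(a) this gives the first two claims. Since $F\ge\frac12\epsilon u^2$, the maximum principle for \eqref{rho} shows that the lap takes no longer than the lap of $\frac12\epsilon u^2$ with the same end values. On the latter, \eqref{ric} shows that $v=u'\exp(-\frac12\int\zeta)>0$ solves $v''+\frac12(1+\sqrt\epsilon)v=0$. This bounds its length.

(b) We have $S=\int\big(\frac12(u''+u)^2+\frac\alpha2u^2-\frac\nu3u^3+\frac14u^4\big)$ over an interval of bounded length. So $S$ is coercive and has a minimizer $\bar y$ on $\{z\ge y\}$. If $\bar y_i=y_i$, then $0\le\partial_iS(\bar y)\le\partial_iS(y)\le0$, because $\partial_1\partial_2S<0$. Thus $\bar y$ is a critical point. Its Hessian is nonnegative on the positive quadrant, and hence everywhere, since the off-diagonal entry is negative.
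\end{proof}

\subsection{Monotone tails}

The linearization of the recurrence at a roll has the form
\begin{equation}\label{jac}
z_{j+1}+z_{j-1}=A_jz_j,\qquad A_0=A_2=-\frac{2\partial_1^2S}{\partial_1\partial_2S},\quad A_1=-\frac{2\partial_2^2S}{\partial_1\partial_2S},
\end{equation}
with $2$-periodic coefficients. Subtracting the recurrence from its shift by two shows that $(d_j)$ solves a three-term linear recurrence. Where $y_j$ is close to a roll, its coefficients are close to those of \eqref{jac}, up to a shift of the index.

\begin{lem}\label{disc}
Suppose that \eqref{jac} has a nontrivial solution which is nonnegative on a half-line. Then the roll is stable, and there is a solution $z^*>0$ on $\Z$. For every solution $z$, the sequence $z_j/z_j^*$ is constant or strictly monotone.
\end{lem}

\begin{proof}
The given solution is eventually positive, so $A_0,A_1>0$. Since $z_{j+2}+z_{j-2}=(A_0A_1-2)z_j$, positivity also forces $A_0A_1\ge4$. Together these say that $D^2S\ge0$. Take $z_j^*=\varrho^j/\sqrt{A_j}$ with $\varrho+\varrho^{-1}=\sqrt{A_0A_1}$. The last claim holds because the Wronskian of $z$ and $z^*$ is constant.
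\end{proof}

\begin{lem}\label{tails}
\begin{enumerate}
\item[(a)] For $\alpha$ in a compact subset of $(0,\infty)$ there is $r>0$ with the following property. A solution with $|u|\le r$ on $[x_J,\infty)$ lies on the local stable manifold of $0$, decays at a uniform exponential rate, and has $y_j,P_j>0$ for $j\ge J$.
\item[(b)] Suppose that $y_j\ge0$ and $P_j\ge0$ for all $j\ge J$. Then $y_j>0$ for $j\ge J$. Either $u$ is a translate of a roll, or $u(+\infty)=0$, or $(y_{2j},y_{2j+1})$ decreases to a stable roll.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The origin is a saddle-focus. After normalization, small solutions on its stable manifold are close to $e^{-ax}\cos(bx+c)$, with $a,b>0$. At the critical points of this function, $u''=-(a^2+b^2)u$ and $u'''=-2au''$.

(b) At a double critical point two consecutive $P_j$ have opposite signs. So $y_j>0$ for $j>J$, and $y_J\ge y_{J+2}>0$. By monotonicity, the translates $u(x_{2j}+\cdot)$ converge either to $0$ or to a solution with $d_j\equiv0$, which is a roll. In the second case, if $u$ is not periodic, then $d_j>0$ for large $j$. Normalized translates of $(d_j)$ then converge along a subsequence to a nontrivial nonnegative solution of \eqref{jac}, and Lemma~\ref{disc} applies.
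\end{proof}

\subsection{Small amplitudes}

Start \eqref{ric} at a maximum $u=M$ with $\zeta=Z$, and let $(M_1,Z_1)$ be the data at the next maximum. After dividing $u$ by $M$, we see that $M_1/M$ and $Z_1$ are analytic in $(M,Z,\alpha)$ near $0$. Let $O_k$ denote terms of order $k$ in $(M,Z,\sqrt\alpha)$. Then
\begin{gather*}
\sigma'(u)-1=\tfrac\alpha2-\tfrac23\nu u+(\tfrac34-\tfrac16\nu^2)u^2+O_3,\qquad \zeta=Z-\tfrac23\nu M\sin x+O_2,\\
u/M=\cos x+\tfrac12Z(x\cos x-\sin x)+\nu M(\tfrac12+\tfrac1{18}\cos2x-\tfrac59\cos x)+O_2 .
\end{gather*}
The return time is $2\pi+O_2$. Integrating the equation for $\zeta$ gives
\begin{equation}\label{return}
M_1=M(1+\pi Z+O_2),\qquad Z_1=Z+\pi(\alpha-Z^2-\gamma M^2)+O_3,\qquad \gamma=\tfrac{19}{18}\nu^2-\tfrac34>0 .
\end{equation}

\begin{lem}\label{turing}
For $\alpha=0$ there is $r>0$ such that no solution has $0\le y_j\le r$ and $P_j\ge0$ for all large $j$.
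\end{lem}

\begin{proof}
Divide such a tail by its supremum. As $r\to0$ it approaches a bounded solution of $(1+\partial_x^2)^2u=0$ on a half-line, which is a cosine. So $Z$ is uniformly small at all late maxima, and $Z\le0$ because $P_j=-Z\sigma(M)$. By \eqref{return}, each return decreases $Z$ by at least a fixed multiple of $Z^2+M^2>0$. Hence $Z$ cannot stay small.
\end{proof}

\subsection{Proof of the Forcing Theorem}

If a localized state has $P_j=0$, then it is even about $x_j$, and $N_-+N_+=2j$. So for a multi-pulse, $P_j\ne0$ for all $j\le N_-$ and all $j\ge N_+$. Lemmas~\ref{laps}(a) and \ref{tails}(a) now show that each $\cH_N$ with $N\ge1$ is open. The set of single pulses is open too, since at most one $P_j$ vanishes. So all these sets are also closed.

Let $(\alpha_k,u_k)$ be a sequence in $\cH_N$. We pass to subsequences freely, and we may assume that $N_\pm$ do not depend on $k$ and that $x_{N_+}=0$. The extrema with $j\ge N_+$ are positive and decrease with step two. By \eqref{grad}, $\nabla S\le0$ at the lap between $x_{N_+}$ and $x_{N_++1}$. Lemma~\ref{rolls} therefore bounds both $\alpha_k$ and
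\[
t_k=\max(y_{N_+},y_{N_++1})=\sup_{x\ge0}|u_k| .
\]
Thus $\alpha_k\to\alpha\ge0$, $t_k\to t\ge0$, and $u_k/t_k$ converges to a nonzero solution $U$ for the potential $F_t$. All critical points converge, so $U$ satisfies the weak sign conditions
\begin{equation}\label{signs}
d_j\le0\ \ (j<N_-),\qquad d_{N_-}\ge0\ge d_{N_+},\qquad d_j\ge0\ \ (j>N_+),
\end{equation}
and its extrema outside the core are nonnegative.

\emph{Step 1: $U$ is not a translate of a roll.} Otherwise, divide the sequences $(d_j)$ of $u_k$ by $|d_{N_+}|+|d_{N_++1}|$. They converge to a nontrivial solution of \eqref{jac} that satisfies \eqref{signs}. Since $N_-<N_+$, no constant or strictly monotone nonzero sequence has these signs. This contradicts Lemma~\ref{disc}.

\emph{Step 2: $t>0$.} If $t=0$, then $S$ is homogeneous of degree two. On the lap of $U$ that starts at $0$,
\[
\int\big((U''+U)^2+\alpha U^2\big)=2S=y\cdot\nabla S\le0 .
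\]
So $\alpha=0$ and $U$ is a cosine, contrary to Step 1. From now on we write $U$ for the limit of $u_k$ itself.

\emph{Step 3: $\alpha>0$.} Suppose that $\alpha=0$, and take $r<t$ as in Lemma~\ref{turing}. Translate $u_k$ to its last critical point with $y_j\ge r$. The limit of these translates contradicts Lemma~\ref{turing}. This completes the proof of (a).

\emph{Step 4: $U$ decays.} Assume Hypothesis~\ref{hyp}. If $U$ does not decay at $+\infty$, then by Lemma~\ref{tails}(b) its extrema decrease to a stable roll $\bar y$. The extrema of the lap starting at $0$ lie above $\bar y$, and differ from $\bar y$ by Step 1. Lemma~\ref{rolls}(b) gives a second stable roll above them, a contradiction. The same argument applies at $-\infty$.

By monotonicity, the tails of $u_k$ are now uniformly small. By Lemma~\ref{tails}(a) they decay uniformly, so $u_k\to U$ in $H^4$. This proves (b). \qed

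\section{Validation of the hypothesis on the rolls}\label{sec:rolls}

\begin{prop}\label{count}
For $0<\nu\le4/3$ and $\alpha\ge0$ there are at most two rolls, and at most one of them is stable.
\end{prop}

We embed the rolls in a curve of solutions with a forcing term of strength $\lambda$. We then show that every critical point of $\lambda$ on this curve is a strict minimum.

\subsection{The zero-finding problem}

We may assume that a roll exists, so that $\alpha\le\nu^2/4$. Put $n=\nu/3$, $\mu=3n^2-\alpha$ and $h=n\epsilon$. Then
\[
n\le\tfrac49,\qquad 0<\mu\le\tfrac{16}{27},\qquad \tfrac{49}{81}\le\epsilon\le1.05,\qquad n^2\le\epsilon/3,\qquad h\le0.467 .
\]
Let $\theta=\sqrt q\,x$ and $w=u-n=\sum_{j\ge0}w_j\cos j\theta$. We write $\av\cdot$ for the mean in $\theta$, $\|w\|^2=\av{w^2}$ and $|w|_1=\sum|w_j|$. Let $\Lambda$, $\Lambda'$ and $\Lambda''$ be the Fourier multiplier $\Lambda_j=(qj^2-1)^2-\mu$ and its $q$-derivatives $2j^2(qj^2-1)$ and $2j^4$. With $a=w_1$, $s=a^2$ and $\delta=q-1$, set
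\[
\cE_\lambda(w,q)=\tfrac12\av{w\Lambda w}+\tfrac14\av{w^4}+h\av w+\tfrac14n^4+\tfrac12\epsilon n^2-\tfrac14\lambda s .
\]
The action over one period is $2\pi q^{-1/2}\cE_0$.

Split $w=e+o$ into its even and odd modes, and write $e=-\beta+f$ with $\av f=0$, and $o=a\cos\theta+p$. The critical points of $q^{-1/2}\cE_\lambda$ solve
\begin{equation}\label{state}
\Lambda e+e^3+3o^2e=-h,\qquad \Lambda o+o^3+3e^2o=\lambda a\cos\theta,\qquad \cE_\lambda=q\av{w\Lambda'w}.
\end{equation}
We call a solution $(w,q,\lambda)$ \emph{admissible} if $a>0$, $s\le0.8$ and $q\ge0.88$. In that case $\Lambda_2\ge5.75$ and $\Lambda_3\ge47$.

Every roll is admissible with $\lambda=0$. Indeed, $a>0$ by monotonicity, and $q\ge8/9$ by Lemma~\ref{rolls}. Testing the odd equation with $o$ gives $\av{p\Lambda p}+\av{o^4}\le\frac12\mu s$. Since $\av{o^4}\ge s^2/4$, we get $s\le1.2$. By convexity the left side is at least $\frac38s^2+\frac12a^3p_3+\frac{47}2p_3^2\ge0.3718s^2$, so $s<0.8$.

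Below, $g$ denotes a function with even modes $j\ge2$, and $k$ a function with odd modes $j\ge3$. We use the norms
\[
[g]^2=\av{g\Lambda g}+3\av{o^2g^2},\qquad [k]^2=\av{k\Lambda k}.
\]
Since $\Lambda_j/j^4$ increases with $j$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{oddnorm}
\|k\|\le0.146[k],\qquad |k|_1\le0.225[k],\qquad \av{k\Lambda''k}\le3.45[k]^2 .
\end{equation}
Likewise, if $[g]^2\ge\frac{H}{32}\sum j^4g_j^2$, then $\|g\|\le[g]/\sqrt H$ and $|g|_1\le1.48[g]/\sqrt H$. This holds with $H=5.75$. We also use $\|r\cos\theta\|\le\frac12|r|_1$ for $r=g$ and $r=k$.

\subsection{Explicit bounds for admissible solutions}

Put $\tau=\beta^2s$, $B=\av{e^2o^2}$ and $A=h\beta+2\av{e^4}$.

\begin{lem}\label{apriori}
An admissible solution has $0<\beta<n$, $n-\beta\le2.6\beta s$ and $\tau\le0.047$. Moreover,
\begin{gather*}
[p]\le\min(0.028,\,0.056s)\,a,\quad |p|_1\le0.0063a,\quad [f]\le0.4\beta s,\quad \|f\|\le0.146\beta s,\quad |f|_1\le0.175\beta,\\
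-\min(0.09,\,0.113s)\le\delta\le\min(0.044,\,2.22\beta^2s),\qquad 0.36s^2\le\av{o^4}\le0.388s^2,\\
2.48\tau\le6B\le3.01\tau,\qquad \max(3B,\,1.32\tau)\le A\le h\beta+2.2\beta^4\le0.3 ,
\end{gather*}
and for all $g$ and $k$,
\begin{gather*}
\|g\|\le0.368[g],\qquad |g|_1\le0.545[g],\qquad \av{g\Lambda''g}\le4.33[g]^2,\\
\av{g\Lambda'g}\le2.9[g]^2,\qquad \av{k\Lambda'k}\le2.9[k]^2 .
\end{gather*}
\end{lem}

\begin{proof}
Let $J=h-(1-\mu)\beta-\beta^3=(n-\beta)(\beta^2+n\beta+\epsilon)$ and $I=3\av{o^2f}$. Test the even equation with $e$, $1$ and $f$. Since $\av{e^3f}\ge0$, this gives
\begin{gather}
\av{f\Lambda f}+(\av{e^4}-\beta^4)+3B=\beta J,\label{E}\\
J=3\beta\|o\|^2-I+\av{f^2(3\beta-f)},\qquad [f]^2\le\beta I.\label{M}
\end{gather}
The left side of \eqref{E} is positive, because $e\not\equiv0$. Hence $0<\beta<n$ and $\beta J\le\frac14n^2(n^2+\epsilon)\le0.062$.

\emph{Higher modes.} Let $\varsigma=\|e^2-\av{e^2}\|$. Test the odd equation with $p$, and use $\av{o^3p}\ge\frac18a^3p_3$. We obtain $[p]^2\le\frac18a^3|p_3|+\frac32a\varsigma|p|_1$, and therefore
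\begin{equation}\label{p}
[p]\le(0.026s+0.34\varsigma)a .
\end{equation}
Also,
\begin{equation}\label{I}
I\le3\big(s/\sqrt8+a|p|_1+|p|_1^2\big)\|f\| .
\end{equation}
By \eqref{E}, $\varsigma^2\le0.062$. So $|p|_1\le0.024a$ and $I\le1.135s\|f\|$. Now \eqref{M} with $H=5.75$ yields
\[
\|f\|\le0.198\beta s,\qquad |f|_1\le0.235\beta,\qquad 1.32\beta s\le J\le1.51\beta s .
\]
This gives the bounds on $\tau$ and $n-\beta$. It also gives $\varsigma\le(2\beta+|f|_1)\|f\|\le0.443\tau$. Inserting this into \eqref{p} proves the bounds on $p$, and hence those on $\av{o^4}$. Then \eqref{I} improves to $I\le1.08s\|f\|$, so that
\begin{equation}\label{f}
[f]\le1.08\beta s/\sqrt H .
\end{equation}
In particular, $[f]^2\le0.117J^2$.

\emph{The wavenumber.} Testing the equations with $w$ gives $4\cE_\lambda=n^4+2\epsilon n^2-2h\beta-\av{w^4}$. Eliminate $B$ by \eqref{E}. The last equation of \eqref{state} becomes
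\begin{equation}\label{Q}
4q\big(\delta s+\av{f\Lambda'f}+\av{p\Lambda'p}\big)=G+(\av{e^4}-\beta^4)+2\av{f\Lambda f}-\av{o^4},
\end{equation}
where $G=(n-\beta)^2((n+\beta)^2+2\epsilon)$. For $j\ge2$ we have $2\le q\Lambda_j'/\Lambda_j\le3.1$. By Cauchy--Schwarz, $G\ge J^2/(\beta^2+\epsilon/2)\ge1.38J^2\ge10.4[f]^2$. Hence $4q\delta s\ge-\av{o^4}-12.4[p]^2$, that is,
\begin{equation}\label{qlow}
4q(1-q)\le0.408s .
\end{equation}
This gives $q>0.91$ and the lower bounds on $\delta$. Next, $\av{e^4}-\beta^4\le7\beta^2\|f\|^2\le\av{f\Lambda f}$. So \eqref{Q} gives $4q\delta s\le G\le\frac73(n-\beta)J$. The upper bounds on $\delta$ follow from $\beta(n-\beta)\le n^2/4$ and from $n-\beta\le J/\epsilon$, respectively.

\emph{The even norm.} We have $3o^2\ge3s\cos^2\theta-0.038s$ and
\[
\|g\cos\theta\|^2\ge\tfrac18\big(g_2^2+(g_2+g_4)^2\big)\ge\tfrac18(1.9g_2^2-9g_4^2).
\]
Thus $[g]^2\ge\frac12\sum H_jg_j^2$, with $H_2=\Lambda_2+1.38s$ and $H_j=\Lambda_j-7s$ for $j\ge4$. By \eqref{qlow},
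\[
H_2\ge2.5q^2+5.5q+0.4\ge\max\big(7.4,\ \Lambda_2'/2.9\big).
\]
For $q>0.91$ we also have $\Lambda_j'\le2.9\Lambda_j$ when $j\ge3$. When $j\ge4$, we have $\Lambda_j'\le2.9H_j$ and $H_j\ge7.4j^4/16$. So we may take $H=7.4$. This proves the norm inequalities and, by \eqref{f}, the bounds on $f$.

Finally, $6B=6\beta^2\|o\|^2-4\beta I+6\av{o^2f^2}$, where $3\av{o^2f^2}\le\beta I\le0.127\tau$. This bounds $B$. The bounds on $A$ follow from $h\beta\ge\beta J\ge3B$ and $\av{e^4}\le1.1\beta^4$.
\end{proof}

\subsection{Explicit bounds for the tangent}

Fix an admissible solution, and let $c$ be the value of $q^{-1/2}\cE_\lambda$ there. Let $\mathcal Q$ be the Hessian in $(w,q)$ of $\cE_\lambda-c\sqrt q$. It is $\sqrt q$ times the Hessian of $q^{-1/2}\cE_\lambda$. We write a variation $\Phi=(\phi,\vartheta)$ of $(w,q)$ as
\[
\phi=\chi o-\xi e+g+k,\qquad [g]=Y\beta s,\qquad [k]=Ka,\qquad |\vartheta|=X .
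\]
The linearization of \eqref{state} is
\begin{equation}\label{lin}
\mathcal Q(\Phi,\cdot)=\dot\lambda\,\ell,\qquad \ell(\Phi)=\frac s2\Big(\chi-\frac\vartheta{4q}\Big).
\end{equation}

\begin{lem}\label{tangent}
If \eqref{lin} holds with $\chi=0$, then $\Phi=0$ and $\dot\lambda=0$. If it holds with $\chi=1$, then $\ell(\Phi)>0$. If in addition $\dot\lambda=0$, then
\begin{gather*}
X\le0.53,\qquad Y\le1.72,\qquad K\le\min\big(0.15,\ (0.145+1.01\beta^2)s\big),\\
2.2\tau/A\le\xi\le2.21,\qquad\text{and}\qquad \xi\ge0.14s/\beta^2\ \text{ if }\beta^2\le0.1 .
\end{gather*}
\end{lem}

\begin{proof}
Test \eqref{lin} with $g$, $k$, $e$, $o$ and the $q$-direction. With $V=3e^2+3o^2$, we get
\begin{align*}
\av{g(\Lambda+V)g}&=-6\chi\av{eo^2g}+2\xi\av{e^3g}-6\av{eogk}-\vartheta\av{g\Lambda'f},\\
\av{k(\Lambda+V)k}&=-2\chi\av{o^3k}+6\xi\av{e^2ok}-6\av{eogk}-\vartheta\av{k\Lambda'p},\\
\xi A-6\chi B&=2\av{e^3g}+6\av{e^2ok}+\vartheta\av{f\Lambda'f},\\
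\Pi:=\tfrac12s\dot\lambda&=2\chi\av{o^4}-6\xi B+6\av{eo^2g}+2\av{o^3k}+\vartheta\av{o\Lambda'o},\\
\vartheta E&=-\chi\av{o\Lambda'o}+\xi\av{f\Lambda'f}-\av{f\Lambda'g}-\av{p\Lambda'k}-\Pi/(4q),
\end{align*}
where $E=\frac12\av{w\Lambda''w}+\frac1{4q}\av{w\Lambda'w}\ge0.475s$. By Lemma~\ref{apriori} and \eqref{oddnorm},
\begin{align*}
2|\av{e^3g}|&\le2\|e^3+\beta^3\|\,\|g\|\le0.39\beta^3s[g],\\
6|\av{eo^2g}|&=2|\av{g\Lambda f}+\av{e^3g}|\le0.88\beta s[g],\\
6|\av{eogk}|&\le6|e|_1\|og\|\,\|k\|\le0.29\beta a[g][k],\\
6|\av{e^2ok}|&\le3a\varsigma|k|_1+6|e|_1^2\|p\|\,\|k\|\le0.23\tau a[k],\\
2|\av{o^3k}|&\le2\big(1/\sqrt{32}+0.0191\big)a^3\|k\|\le0.058a^3[k].
\end{align*}
Here we used $|e|_1\le1.175\beta$ and $\varsigma\le0.32\tau$. Also $|\av{o\Lambda'o}|\le\min(0.093s,\ |\delta|s+0.005s^2)$. The first three equations therefore give
\begin{align}
Y&\le0.88|\chi|+0.078|\xi|+0.29K+1.16X,\notag\\
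K&\le0.058s|\chi|+0.23\tau|\xi|+0.29\tau Y+\min(0.082,\,0.163s)X,\label{K}\\
|\xi A-6\chi B|&\le\tau(0.019Y+0.19K+0.38X).\label{xi}
\end{align}
The last one implies $|\xi|\le2|\chi|+0.015Y+0.15K+0.29X$. With $s\le0.8$ and $\tau\le0.047$, solving these linear inequalities yields
\[
Y\le1.07|\chi|+1.22X,\qquad K\le0.09|\chi|+0.11X,\qquad |\xi|\le2.03|\chi|+0.33X .
\]
The last two equations give
\begin{align*}
|\Pi|/s&\le0.63|\chi|+0.6|\xi|+0.042Y+0.047K+0.093X\le1.9|\chi|+0.35X,\\
0.475X&\le0.093|\chi|+0.023|\xi|+0.055Y+0.082K+|\Pi|/(3.64s).
\end{align*}
Hence $0.391X\le0.206|\chi|+|\Pi|/(3.64s)$, and so $X\le2.5|\chi|$. Since $4q>3.64$, this proves the first two claims.

If $\chi=1$ and $\Pi=0$, we get $X\le0.53$. The bounds on $Y$, $K$ and $\xi$ then follow, using \eqref{K} and \eqref{xi}. For $\beta^2\le0.1$ we have $|\delta|\le0.222s$, and $\Pi=0$ gives
\[
3.01\beta^2\xi\ge s\big(0.72-0.088Y-0.058K-0.227X\big)\ge0.43s .\qedhere
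\]
\end{proof}

\subsection{The third derivative}

\begin{lem}\label{third}
Suppose that \eqref{lin} holds with $\chi=1$ and $\dot\lambda=0$. Then the third derivative $3R$ of $\cE_\lambda-c\sqrt q$ in the direction $\Phi$ is positive.
\end{lem}

\begin{proof}
Put $\dot e=-\xi e+g$, $\dot o=o+k$, $U_e=e\dot e+3o\dot o$ and $U_o=o\dot o+3e\dot e$. Then
\[
R=2\av{U_e\dot e^2}+2\av{U_o\dot o^2}+\vartheta\av{\phi\Lambda'\phi}+\vartheta^2\av{w\Lambda''\phi}-\frac{\vartheta^3}{8q^2}\av{w\Lambda'w}.
\]
Let $L_e=\Lambda+e^2+3o^2$. Let $L_o=\Lambda+o^2+3e^2$, with $\Lambda_1$ replaced by $\Lambda_1-\lambda$. Then $L_ee=-h$ and $L_oo=0$, and the linearized equations read
\[
L_eg+\xi h+2eU_e+\vartheta\Lambda'e=0,\qquad L_ok+2oU_o+\vartheta\Lambda'o=0 .
\]
Test the first with $\xi^2e-2\xi g$ and the second with $o+2k$, and substitute into $R$. This gives the identity
\begin{align*}
R={}&\xi^3h\beta+2\xi[g]^2+\av{(2eg+6o^2+6ok)g^2}-2[k]^2+\av{(2ok+6eg-6(1+\xi)e^2)k^2}\\
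&+\vartheta\big(\av{g\Lambda'g}+\av{k\Lambda'k}\big)+\vartheta^2\Big(\av{w\Lambda''\phi}-\frac{\vartheta}{8q^2}\av{w\Lambda'w}\Big).
\end{align*}
We estimate the terms by Lemmas~\ref{apriori} and \ref{tangent}, noting that $\xi\ge7.3\tau$.

We have $|2eg|\le2.21\tau$ and $6o^2+6ok\ge-\frac32k^2$. So the third term is at least $-0.05\xi[g]^2-0.002[k]^2$. The weight in the fifth term is at least $-5.7$, so that term is at least $-0.122[k]^2$. Next,
\[
\av{w\Lambda''\phi}\ge s-3.45[p][k]-4.33[f]\big([g]+\xi[f]\big)\ge0.77s ,
\]
and $|\av{w\Lambda'w}|\le0.116s$. So the last term is at least $0.76sX^2$. It absorbs the term linear in $\vartheta$, because
\begin{align*}
2.9X[g]^2&\le0.56sX^2+3.76Y^2\tau[g]^2\le0.56sX^2+1.6\xi[g]^2,\\
2.9X[k]^2&\le0.2sX^2+10.6K^2[k]^2\le0.2sX^2+0.24[k]^2 .
\end{align*}
Altogether,
\[
R\ge\xi^3h\beta-2.4(0.145+1.01\beta^2)^2s^3 .
\]

Suppose first that $\beta^2\le0.1$. The negative term is then at most $0.15s^3$ in size. Since $2.2\beta^3\le0.74h$, we have $\xi h\beta\ge1.26\tau$. Hence $\xi^3h\beta\ge1.26\cdot0.14^2s^3/\beta^2\ge0.24s^3$.

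If $\beta^2\ge0.1$, the negative term is at most $14.6\beta^4s^3$ in size, whereas
\[
\xi^3h\beta\ge\frac{2.2^3h}{(h+2.2n^3)^3}\,\beta^4s^3\ge\frac{2.2^3\cdot0.467}{0.661^3}\,\beta^4s^3\ge17\beta^4s^3 .
\]
Here we used that $h/(h+c')^3$ decreases in $h$ for $h\ge c'/2$. In both cases $R>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
For fixed $a$, the linearization of \eqref{state} is Fredholm of index zero, and it is injective by Lemma~\ref{tangent}. By Lemma~\ref{apriori}, the admissible solutions with $a$ in a compact subset of $(0,\sqrt{0.8}\,]$ form a compact set that avoids $q=0.88$. So the admissible solutions form a finite covering of $(0,\sqrt{0.8}\,]$.

As $a\to0$, Lemma~\ref{apriori} gives $u=a(\cos\theta+\tilde u)$ with $(\tilde u,q,\lambda)\to(0,1,\alpha)$. The rescaled equations are analytic at $a=0$, where they read
\[
\big((qj^2-1)^2+\alpha\big)\tilde u_j=0\quad(j\ne1),\qquad \lambda=\delta^2+\alpha,\qquad \tfrac14(\delta^2+\alpha-\lambda)=q\delta+O(\tilde u^2).
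\]
The point $(0,1,\alpha)$ is a nondegenerate solution of this system. So the covering has a single sheet, and the rolls are zeros of one analytic function $\lambda(a)$.

Let $\Phi$ be the tangent corresponding to $a\,d/da$. At a point where $\lambda'=0$, differentiating the equations twice gives $a^2\lambda''\ell(\Phi)=3R>0$. So every critical point of $\lambda$ is a strict minimum, and $\lambda$ has at most two zeros. If it has two, then $\lambda'<0$ at the first one. There $\mathcal Q(\Phi,\Phi)=a\lambda'\ell(\Phi)<0$, so the first zero is not a stable roll.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The plane of unstable orbits}\label{sec:plane}

For $\alpha>0$, let $\pm a_0\pm ib_0$ be the eigenvalues at the origin, with $a_0,b_0>0$. Let $u_{\alpha,\varphi}$ be the solution asymptotic to $e^{a_0x}\cos(b_0x+2\pi\varphi)$ as $x\to-\infty$. It is analytic in $(\alpha,\varphi)\in\Omega=(0,\infty)\times\R$. Label its critical points so that $b_0x_j+2\pi\varphi-j\pi\to0$ as $j\to-\infty$. Each $P_j$ is then continuous on $\Omega$, and analytic near its zero set $\mathcal Z_j$.

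The sets $\mathcal Z_j$ are pairwise disjoint, and $\mathcal Z_{j+2}$ is a translate of $\mathcal Z_j$. The set of symmetric states is homeomorphic to $\mathcal Z_0\sqcup\mathcal Z_1$. The function $P_j(\alpha,\cdot)$ cannot vanish on an interval. If it did, it would vanish on $\R$ by analytic continuation, whereas $P_j<0$ when $x_j$ lies in the left tail.

Thus $\mathcal Z_j$ is locally the zero set of a nonzero analytic function in the plane. Such a set is a locally finite graph in which every vertex has even degree \cite{Sul}. So an isola is a finite union of closed curves. A point at which $P_j$ changes sign is not isolated in $\mathcal Z_j$.

Near a localized state $u_{\alpha,\varphi_0}$, fix a large time $T$. There is an analytic function $\Delta(\alpha,\varphi)$ that vanishes exactly when the solution lies on the local stable manifold at time $T$. We call the state \emph{split} if $\varphi_0$ is an isolated zero of $\Delta(\alpha,\cdot)$.

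Suppose that a state in $\mathcal Z_i$ is not split. Consider the regular curve $\varphi\mapsto(u,u''')(x_i)$ in the section $u'=0$ of the energy level. By reversibility, this curve and its mirror image under $u'''\mapsto-u'''$ lie on the same local sheet of the stable manifold. So they coincide. The curve is not contained in the axis $u'''=0$, so it crosses the axis transversally. We have shown:
\begin{equation}\label{mirror}
\text{at a state in $\mathcal Z_i$ that is not split, the curve is mirror symmetric and $\partial_\varphi P_i\ne0$.}
\end{equation}

\begin{lem}\label{accum}
Let $u_{\alpha,\varphi_0}$ be split. On each side of $\varphi_0$, and arbitrarily close to it, $P_j(\alpha,\cdot)$ changes sign for some arbitrarily large $j$. The core lengths of the corresponding symmetric states tend to infinity.
\end{lem}

\begin{proof}
Choose $J$ so that at $\varphi_0$ the solution is small from $x_{J-1}$ on, and $P_j>0$ for $j\ge J$. Given $J'$, take $\varphi\ne\varphi_0$ so close to $\varphi_0$ that $P_j>0$ for $J\le j\le J'$ between $\varphi_0$ and $\varphi$. Suppose that $P_j(\alpha,\varphi)\ge0$ for all $j\ge J$. By Lemma~\ref{laps}(b) the later laps are then nested, so the solution stays small and $\Delta(\alpha,\varphi)=0$. This is impossible. Hence $P_j(\alpha,\varphi)<0<P_j(\alpha,\varphi_0)$ for some $j>J'$. A zero in between is a state that is even about $x_j$ and has $N_-\le J$. Its core length is at least $2(j-J)$.
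\end{proof}

\subsection{Nested stacks of isolas}

\begin{proof}[Proof of Theorem~\ref{nested}]
Let $C\subset\mathcal Z_i$ be a simple closed curve, and let $D$ be its interior. We can define $\Delta$ on a connected neighborhood of $C$, with a single time $T$. At a point of $C$ where $\alpha$ is maximal, the implicit function theorem forces $\partial_\varphi P_i=0$. By \eqref{mirror} this state is split, so $\Delta\not\equiv0$.

The curve $C$ contains an analytic arc on which $\alpha$ is strictly monotone. Some state on this arc is split, since otherwise $\Delta$ would vanish on an open set. Apply Lemma~\ref{accum} at this state, on the side of $D$. We obtain nonisolated points of $\mathcal Z_j\cap D$ with arbitrarily large $j$ and arbitrarily large core length. For $j\ne i$ the set $\mathcal Z_j$ does not meet $C$. So the components of these points are closed subsets of $D$, and hence isolas. The core length is constant on each of them by Theorem~\ref{forcing}(a), so there are infinitely many.

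Every isola contains a simple closed curve, so the argument can be repeated. For $\nu=2$, the closed loops of symmetric states provided by \cite[Theorem 4.3]{BDL} give the starting curves.
\end{proof}

\subsection{Classification of the branches for $\nu\le4/3$}

\begin{lem}\label{split}
The set of $\nu\in(\nu_0,3/\sqrt2)$ for which there is no split state has no accumulation point in $(\nu_0,\infty)$.
\end{lem}

\begin{proof}
Rescale $u$ so that the nonlinear terms in \eqref{SH} become $-u^2+bu^3$, with $b=\nu^{-2}$. Then \eqref{return} holds with $\gamma=\frac{19}{18}-\frac34b$. The computation only involves small $u$, and is valid on any interval $0\le b\le b_1<38/27$. In the variables $(\hat M,\hat Z)=(M,Z)/\sqrt\alpha$, the return map is
\[
\mathrm{id}+\pi\sqrt\alpha\,\big(\hat M\hat Z,\ 1-\hat Z^2-\gamma\hat M^2\big)+O(\alpha).
\]
The limiting vector field has a saddle at $(0,1)$, whose unstable manifold lies on the ellipse $\hat Z^2+\frac12\gamma\hat M^2=1$. Compact pieces of the unstable manifold of such a near-identity map converge in $C^1$ to those of the limiting field \cite{FS}.

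So for $0<\alpha<\alpha_1$ and $0\le b\le b_1$, the maxima of the orbits in $W^u(0)$ fill a graph $\hat M=\Psi(\hat Z;\alpha,b)$ over $|\hat Z|\le\frac12$. The function $\Psi$ is analytic, and its graph contains a fundamental domain of the return map. The point $\hat Z=0$ is one of the familiar small symmetric pulses \cite{IP}. By \eqref{mirror}, this pulse is split unless $\Psi$ is even in $\hat Z$.

Suppose that $\Psi$ is even for all $\alpha<\alpha_1$ and infinitely many $b\in[0,b_1]$. By analyticity it is then even for $b=0$. So for $b=0$ and all small $\alpha$, every orbit of $W^u(0)$ is homoclinic, and all of them reach the local stable manifold by a common time. After rescaling, this contradicts Proposition~\ref{quad} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{count} verifies Hypothesis~\ref{hyp}. By Theorem~\ref{forcing}, a branch containing a multi-pulse is a closed subset of some compact set $\cH_N$. Let $\nu$ lie outside the exceptional set of Lemma~\ref{split}. Then Lemma~\ref{accum} gives symmetric multi-pulses of arbitrarily large core length that are not isolated among the symmetric states. Their components are compact, so they are isolas. By Theorem~\ref{nested}, every isola encloses an infinite stack.
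\end{proof}

\appendix
\section{The quadratic equation}\label{appA}

For $\kappa<2$, the origin is a hyperbolic equilibrium of
\begin{equation}\label{quadeq}
u''''+\kappa u''+u=u^2 .
\end{equation}
The case $b=0$ above corresponds to $\kappa=2/\sqrt{1+\alpha}$. Locally in $\kappa$, the orbits of $W^u(0)$ are parameterized analytically by a circle. We say that $\kappa$ is \emph{degenerate} if all these orbits lie on the local stable manifold at a common time.

\begin{prop}\label{quad}
There is no interval $(\kappa_1,2)$ consisting of degenerate values.
\end{prop}

\begin{proof}
For $\kappa\le-2$, the linear operator in \eqref{quadeq} is a product of two operators $c^2-\partial_x^2$. Its inverse is positive, so all homoclinic solutions are positive. But $W^u(0)$ contains solutions that are negative near $-\infty$. Hence these values are not degenerate. Suppose that the proposition fails, and let $(\kappa_*,2)$ be the maximal degenerate interval. Then $\kappa_*\ge-2$.

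For $\kappa<2$, the form $Q_\kappa(u)=\int(u''^2-\kappa u'^2+u^2)$ is equivalent to the square of the $H^2$ norm. The number
\[
m(\kappa)=\inf\Big\{Q_\kappa(u):\int u^3=1\Big\}>0
\]
is continuous in $\kappa$. It is attained, by the concentration-compactness principle \cite{Lions}; see also \cite{Buf} for this equation. Every homoclinic solution satisfies $Q_\kappa(u)=\int u^3\ge m(\kappa)^3$, and a multiple of the minimizer is a homoclinic solution for which equality holds. At a degenerate $\kappa$, the homoclinic solutions form a smooth loop of critical points of the action. The action equals $\frac16Q_\kappa$ at each of them and is constant along the loop. So all of them satisfy $Q_\kappa=m(\kappa)^3$.

Let $\kappa_i\downarrow\kappa_*$, and let $u_i$ be the orbits given by a convergent sequence of points on the circle. They are bounded in $H^2$, and they converge locally to a nonzero orbit $u_*$ of $W^u(0)$ at $\kappa_*$. Thus $u_*$ is homoclinic, and
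\[
m(\kappa_*)^3\le Q_{\kappa_*}(u_*)\le\liminf Q_{\kappa_i}(u_i)=m(\kappa_*)^3 .
\]
Hence $u_i\to u_*$ strongly in $H^2$. It follows that the tails are uniformly small. So there is one time $T$ at which all orbits lie on the local stable manifold, for all $\kappa\ge\kappa_*$ close to $\kappa_*$. This condition is the vanishing of an analytic function of $\kappa$ and of the point on the circle. It therefore holds for $\kappa$ in a full neighborhood of $\kappa_*$, which contradicts maximality.
\end{proof}

\end{document}
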